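\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dd}{\underline{d}}
\newcommand{\comod}{\text{\rm -comod}}
\newcommand{\rmod}{\text{\rm mod-}}

\begin{document}

\title[A short proof of the tame-wild dichotomy]{A short proof of the tame-wild dichotomy for coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iovanov's theorem, conjectured by Simson, that a coalgebra over an algebraically closed field is either tame or wild, and not both. The reduction to Drozd's theorem is a dimension count in finite dimensional algebras. It shows that if a coalgebra is not wild, then all comodules with a given dimension vector, of dimension $n$, are comodules over a single subcoalgebra of dimension at most $4n^3$.
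\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Drozd's theorem \cite{Dr} divides the finite dimensional algebras over an algebraically closed field into two disjoint classes. Over a tame algebra, the indecomposable modules of each dimension lie in finitely many one-parameter families. Over a wild one, classifying modules is at least as hard as classifying pairs of matrices up to simultaneous conjugation. Simson \cite{Si1,Si2} extended both notions to coalgebras. This setting covers the finite dimensional modules over any algebra $R$, since these are the finite dimensional comodules over the finite dual $R^0$. He proposed the following.

\begin{conjecture}[Simson]
A coalgebra over an algebraically closed field has exactly one of the two properties of being tame and being wild.
\end{conjecture}

Simson showed that tame coalgebras are not wild \cite{Si1,Si2}, and proved the dichotomy for semiperfect and for Hom-computable coalgebras \cite{Si3}. The conjecture was settled by Iovanov \cite[Theorem 2.9]{Io}. The essential point of his proof is to find a finite dimensional subcoalgebra that carries all comodules of a given dimension vector, so that Drozd's theorem applies. He obtains it in several stages. An embedding into a path coalgebra and two known wild algebras are used to bound the Ext spaces between simple comodules. An earlier characterization of locally finite coalgebras turns this bound into the finiteness of wedge products. Finally, the coefficients of an extension are shown to lie in a wedge product, and an induction on length gives the subcoalgebra.

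We keep Iovanov's goal and replace all of these stages by one count. Take \emph{finitely many} comodules with the same dimension vector, of dimension $n$. Their coefficients span a finite dimensional coalgebra, with dual algebra $A$. The regular module of $A$ has at most $n$ indecomposable summands, and each summand has at most $n$ radical layers. If $A$ is not wild, each layer has dimension at most $4n$. So $\dim A\le 4n^3$, \emph{however many comodules were taken}, and a choice that maximizes $\dim A$ accounts for all of them.

This argument needs no structure theory of infinite dimensional coalgebras, no Ext groups, no wedge products and no induction. It also does not require the coalgebra to be basic. Beyond elementary facts on modules and comodules, the only result we quote is Drozd's theorem, on which \cite{Io} also rests.

The bound on the layers (Lemma \ref{l.layer}) is not new. It is a special case of a construction of Bongartz \cite[Section 3.1, Theorem 1]{Bo}, which goes back to Jans \cite{Ja} and Gabriel \cite{Ga}; we give a direct proof of the case we need. That tameness and wildness descend to finite dimensional subcoalgebras (Lemma \ref{l.descent}) is due to Simson. Our contribution is the uniform bound of Proposition \ref{p.bound} and its use in place of local finiteness.

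Throughout, $\KK$ is an algebraically closed field, and dimensions and tensor products are taken over $\KK$. Modules are right modules and comodules are left comodules. We write $\rmod A$ and $C\comod$ for the categories of finite dimensional ones. Background can be found in \cite{DNR} for coalgebras and in \cite{ASS} for algebras.

\section{The infinite tame-wild dichotomy}

Let $C$ be any coalgebra over $\KK$. The \emph{dimension vector} of a finite dimensional comodule lists the multiplicities of the simple comodules among its composition factors. A \emph{family} is a $C$-comodule $L$ on which $\KK[T]$ acts by comodule endomorphisms, and which is free of finite rank over $\KK[T]$. Its \emph{fibres} are the comodules $L/(T-\lambda)L$ with $\lambda\in\KK$. Let
$$\Gamma=\begin{pmatrix}\KK&\KK^3\\0&\KK\end{pmatrix},\qquad \dim\Gamma=5.$$

\begin{definition}[\cite{Si1,Si2}; see also {\cite[Section 4]{JMN}}]\label{d.types}
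(i) $C$ is \emph{tame} if for each dimension vector $\dd$ there are finitely many families whose fibres include all but finitely many isomorphism classes of indecomposable comodules of dimension vector $\dd$.

(ii) $C$ is \emph{wild} if there is a \emph{representation embedding} $F:\rmod\Gamma\to C\comod$. This means that $F$ is exact and $\KK$-linear, preserves indecomposability, and satisfies $F(V)\cong F(W)\Rightarrow V\cong W$.
\end{definition}

The word ``indecomposable'' is missing from \cite[Definition 2.1]{Io}, but it is part of the definitions of Drozd and Simson, and the dichotomy needs it already for the Kronecker algebra.

If $H$ is a finite dimensional coalgebra, then $H\comod=\rmod H^*$, and each dimension corresponds to finitely many dimension vectors. So Definition \ref{d.types} reduces to the usual definitions for the algebra $H^*$ (see \cite[Chapter XIX]{SS} for their equivalent forms), and we can state Drozd's theorem as follows.

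\begin{theorem}[Drozd \cite{Dr}; see also \cite{CB}]\label{t.drozd}
A finite dimensional coalgebra over $\KK$ is tame if and only if it is not wild.
\end{theorem}

\subsection*{Coefficient coalgebra}

A comodule $(M,\rho)$ is a $C^*$-module via $xf=(f\otimes 1)\rho(x)$. For a subcoalgebra $H\subseteq C$, the $H$-comodules are the $C$-comodules with $\rho(M)\subseteq H\otimes M$. Equivalently, they are those annihilated by $H^\perp=\{f\in C^*\mid f(H)=0\}$. They form a full subcategory closed under direct sums, subcomodules and quotients. In particular, simplicity, indecomposability and dimension vectors are the same over $H$ and over $C$, and if $H$ is wild then so is $C$.

If $M$ has a finite basis $(x_i)$ and $\rho(x_i)=\sum_j c_{ij}\otimes x_j$, then the $c_{ij}$ span a finite dimensional subcoalgebra $\cf(M)$. It is the smallest subcoalgebra over which $M$ is a comodule, and $\cf(M\oplus N)=\cf(M)+\cf(N)$. Since $f$ acts on $M$ by the matrix $(f(c_{ij}))$, the module $M$ is faithful over $\cf(M)^*$.

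The next lemma gives the ``not both'' half of the dichotomy. The proof of (i) is that of \cite[Lemma 2.3]{Io}. In (ii) we discard families instead of passing to their quotients as in \cite[Remark 2.7]{Io}, since those quotients need not be free over $\KK[T]$.

\begin{lemma}\label{l.descent}
{\rm (i)} If $C$ is wild, then so is some finite dimensional subcoalgebra.

{\rm (ii)} If $C$ is tame, then so is every subcoalgebra $H$.
\end{lemma}

\begin{proof}
(i) Let $F:\rmod\Gamma\to C\comod$ be a representation embedding. Each $V\in\rmod\Gamma$ is a quotient of some $\Gamma^t$, so $F(V)$ is a quotient of $F(\Gamma)^t$. Hence $F$ takes its values in $\cf(F(\Gamma))\comod$.

(ii) Given a dimension vector over $H$, take families for it over $C$, and let $L$ be one of them. If $LH^\perp=0$, then $L$ is a family over $H$, and we keep it. Otherwise some $f\in H^\perp$ acts on $L$ by a nonzero matrix over $\KK[T]$. This matrix vanishes at only finitely many $\lambda$, so only finitely many fibres of $L$ are $H$-comodules. Discarding $L$ therefore adds only finitely many exceptions.
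\end{proof}

\subsection*{Radical layers}

We now work with a finite dimensional algebra. The idea of the following proof is that five copies of a simple module can store the action of the five-dimensional algebra $\Gamma$.

\begin{lemma}\label{l.layer}
Let $A$ be a finite dimensional algebra with radical $J$, and let $P$ be an indecomposable projective $A$-module. If a simple module $S$ occurs at least five times in some layer $PJ^k/PJ^{k+1}$, then $A$ is wild.
\end{lemma}

\begin{proof}
Put $E=P/PJ^{k+1}$ and $X=P/PJ$. As $X$ is simple, $k\ge1$. Identify $\Gamma\otimes S\cong S^5$ with a submodule of the semisimple module $EJ^k$. For $V\in\rmod\Gamma$, let $\Omega V$ be the kernel of the action map $V\otimes\Gamma\to V$. Then
$$\Omega V\otimes S\ \subseteq\ V\otimes\Gamma\otimes S\ \subseteq\ V\otimes EJ^k,$$
where $A$ always acts on the last factor. Define
$$F(V)=(V\otimes E)/(\Omega V\otimes S),$$
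and let $\pi_V:V\otimes E\to F(V)$ be the projection. By the snake lemma the $\KK$-linear functor $\Omega$ is exact, and then so is $F$.

Since $k\geq 1$, we have $F(V)/F(V)J=V\otimes X$. By Schur's lemma, an $A$-linear map $\varphi:F(V)\to F(W)$ induces on these quotients the map $\bar\varphi\otimes1_X$ for a unique $\KK$-linear $\bar\varphi:V\to W$. The assignment $\varphi\mapsto\bar\varphi$ is linear and respects composition and identities.

We claim that $\bar\varphi$ is $\Gamma$-linear. The $A$-linear map
$$\varphi\pi_V-\pi_W(\bar\varphi\otimes1_E):\ V\otimes E\longrightarrow F(W)$$
has image in $F(W)J$. As $F(W)J^{k+1}=0$, it kills $V\otimes EJ^k$, and in particular $\Omega V\otimes S$. Since $\pi_V$ kills $\Omega V\otimes S$, so does $\pi_W(\bar\varphi\otimes1_E)$. That is, $\bar\varphi\otimes1_\Gamma$ maps $\Omega V$ into $\Omega W$. Applying this to $x\otimes\gamma-x\gamma\otimes1\in\Omega V$ gives $\bar\varphi(x)\gamma=\bar\varphi(x\gamma)$, as claimed.

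It follows that an isomorphism $\varphi:F(V)\to F(W)$ yields an isomorphism $\bar\varphi:V\to W$. Now let $V$ be indecomposable. Then $F(V)\neq0$, and an idempotent endomorphism $\varphi$ of $F(V)$ has $\bar\varphi=0$ or $\bar\varphi=1$. Replacing $\varphi$ by $1-\varphi$ if necessary, assume $\bar\varphi=0$. Then $\varphi$ has image in $F(V)J$, so $\varphi=\varphi^{k+1}=0$. Thus $F(V)$ is indecomposable, and $F$ is a representation embedding.
\end{proof}

\subsection*{A uniform bound}

The passage from finite to infinite dimension takes place in the next statement.

\begin{proposition}\label{p.bound}
Suppose that $C$ is not wild. Let $\dd\ne0$ be a dimension vector, and let $n$ be the common dimension of the comodules of dimension vector $\dd$. Then all of them are comodules over one subcoalgebra $H\subseteq C$ with $\dim H\le4n^3$.
\end{proposition}

\begin{proof}
Let $M$ be any finite direct sum of comodules of dimension vector $\dd$. Put $A=\cf(M)^*$, and let $J$ be its radical. Then $A$ is a finite dimensional algebra which is not wild, and $M$ is a faithful $A$-module. Faithfulness has two consequences.
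\begin{itemize}
\item $J^n=0$, because $J^n$ annihilates each of the $n$-dimensional summands of $M$.
\item $A_A$ embeds in a power of $M$, so every simple $A$-module occurs in $\dd$. Hence the sum $m$ of the dimensions of the simple $A$-modules, one from each isomorphism class, is at most $n$.
\end{itemize}
The module $A_A$ is a direct sum of $m$ indecomposable projectives, since the projective cover of a simple module $S$ occurs in it $\dim S$ times. Each of them has at most $n$ nonzero radical layers, and by Lemma \ref{l.layer} each layer has dimension at most $4m$. Therefore
$$\dim\cf(M)=\dim A\le m\cdot n\cdot 4m\le4n^3.$$

This bound does not depend on $M$, so we can choose $M$ for which $H=\cf(M)$ has the largest dimension. For any comodule $N$ of dimension vector $\dd$, maximality gives $H+\cf(N)=\cf(M\oplus N)=H$. Thus $N$ is an $H$-comodule.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.9]{Io}}]\label{t.main}
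A coalgebra $C$ over an algebraically closed field is tame if and only if it is not wild.
\end{theorem}

\begin{proof}
If $C$ were both tame and wild, Lemma \ref{l.descent} would give a finite dimensional subcoalgebra with both properties, contrary to Theorem \ref{t.drozd}.

Suppose that $C$ is not wild. Fix a dimension vector $\dd\neq0$ and take $H$ as in Proposition \ref{p.bound}. Then $H$ is finite dimensional and not wild, so it is tame by Theorem \ref{t.drozd}. Families over $H$ are families over $C$, and $H$ and $C$ have the same comodules of dimension vector $\dd$. So the families for $\dd$ over $H$ serve for $C$, and $C$ is tame.
\end{proof}

\section{Relation to local finiteness and to algebras}

\begin{remark}
The proof of Theorem \ref{t.main} needs only some bound on $\dim A$ in terms of $n$. Lemma \ref{l.layer} can therefore be skipped by quoting the classical fact that the quiver of a non-wild finite dimensional algebra has at most two arrows with a given source and target. In the notation of Proposition \ref{p.bound}, this fact gives $\dim J/J^2\le2m^2\le2n^2$. Since $J^k/J^{k+1}$ is a quotient of $(J/J^2)^{\otimes k}$ and $\dim A/J\le n^2$, we get
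$$\dim A\le n^2+\sum_{k=1}^{n-1}(2n^2)^k,$$
and the rest of the argument is unchanged.
\end{remark}

\begin{remark}
By \cite[Lemma 2.6]{Io}, a coalgebra is locally finite exactly when, for each $\dd$, the coefficients of the comodules of dimension vector $\dd$ span a finite dimensional space. That characterization also covers wild coalgebras, and we neither use nor reprove it. For the coalgebras that matter in the dichotomy, Proposition \ref{p.bound} strengthens finiteness to a bound that is polynomial in $n$ and independent of $C$.
\end{remark}

\begin{remark}
Let $R$ be any $\KK$-algebra. Applied to $C=R^0$, Theorem \ref{t.main} is the dichotomy for the finite dimensional $R$-modules, with tameness understood one dimension vector at a time. Proposition \ref{p.bound} then says that if $R$ is not wild, all $n$-dimensional $R$-modules with prescribed composition factors are annihilated by a single ideal of codimension at most $4n^3$.
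\end{remark}

\end{document}
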